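\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title[The Maximally Symmetric $(3,6,8)$ Distribution by Degeneration]
{A Short Proof of Maximal Symmetry for the $G_2$ Distribution with Growth Vector (3, 6, 8)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 17B25, 17B66, 53C17}
\keywords{distributions, exceptional Lie group $G_2$, infinitesimal symmetries,
Tanaka symbol, nilpotent approximation, abnormal extremals}

\begin{document}

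\begin{abstract}
In 2026, Day, Doubrov, and Zelenko showed that among bracket-generating rank $3$
distributions with $6$-dimensional square in dimension $8$ there is a unique most
symmetric germ, whose symmetry algebra is the $29$-dimensional algebra
$(\g_2\oplus\R)\ltimes W$, with $W$ the adjoint module of $\g_2$. Their proof uses
the symplectification procedure, earlier results on distributions of maximal class,
and a computer calculation. In this paper, we give a short proof that needs none of
these. The symmetries of the model are read off from Cartan's $(2,3,5)$ distribution.
Every Tanaka symbol degenerates either to that of the model or to one of two others,
and a single count of monomials rules out both. The proof also applies at points where
the growth vector is not locally constant.
\end{abstract}
\maketitle

\section{Introduction}

We give a new proof of the main theorem of Day, Doubrov, and Zelenko \cite{DDZ}. It
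concerns the graded nilpotent Lie algebra
\begin{equation}\label{n def}
\n=\langle X,Y,Z\rangle\oplus\big\langle [X,Y],[X,Z],[Y,Z]\big\rangle
\oplus\big\langle [X,[X,Y]],[Y,[X,Y]]\big\rangle,
\end{equation}
whose summands have degrees $-1,-2,-3$, and in which $[X,Z]$ and $[Y,Z]$ are central
and $[Z,[X,Y]]=0$. (In \cite{DDZ}, the generators are called $\overline x$,
$\overline f_0$, $\overline e_0$.) For a negatively graded Lie algebra $\m$ generated
by $\m_{-1}$, the \emph{flat distribution} $D_\m$ is the left-invariant distribution
$\m_{-1}$ on the simply connected group of $\m$. Put $\mathfrak D=D_\n$.

All distributions are smooth. We write $D^1=D$ and $D^{i+1}=D^i+[D,D^i]$, and we call a
point \emph{regular} if the growth vector $(\dim D^i)_{i\geq1}$ is constant near it.
Regular points of a bracket-generating distribution form a dense open set. The Lie
algebra of germs at $p$ of infinitesimal symmetries of $D$ is denoted by $\sym(D,p)$.

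\begin{theorem}\label{main}
Let $\g_2$ be the split real form of the exceptional Lie algebra of rank $2$, and let
$W$ be its adjoint module, viewed as an abelian Lie algebra.
\begin{enumerate}
\item At every point, the symmetry algebra of $\mathfrak D$ is isomorphic to
$(\g_2\oplus\R)\ltimes W$, where $\R$ acts on $W$ by scaling. Its dimension is $29$.
\item Let $D$ be a bracket-generating rank $3$ distribution on an $8$-dimensional
manifold $M$, with $D^2$ of rank $6$. Then $\dim\sym(D,p)\leq29$ for every $p\in M$,
with equality if and only if the germ of $D$ at $p$ is equivalent to the germ of
$\mathfrak D$.
\end{enumerate}
\end{theorem}

The proof in \cite{DDZ} attaches to $D$ a Jacobi symbol and a Jacobi--Tanaka algebra.
It treats distributions of maximal class by the results of \cite{DZ08,DZ16,DZ20}, and
it determines the Tanaka prolongations in the remaining case with the help of
\textsc{Maple}. The appendix of \cite{DDZ} also considers working directly with Tanaka
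symbols. It encodes the $(3,6,8)$ symbols by planes in $\mathfrak{sl}_3(\R)$, finds
the two smallest orbits of such planes, and lists the $(3,6,7,8)$ symbols. That route
is set aside there because classifying the planes is a wild problem. We borrow the
encoding and observe that no classification is needed: symmetry can only increase when
a symbol degenerates, so it suffices to examine the symbols fixed by a Borel subgroup.
Kruglikov and The \cite{KT} used the same principle for the curvature of parabolic
geometries.

In Section \ref{sec: model}, we prove part (1) by placing $\mathfrak D$ on the bundle
$TK/\Delta$, where $(K,\Delta)$ is Cartan's flat $(2,3,5)$ distribution. This is
suggested by the construction of $\mathfrak D$ from the tangent bundle of the split
octonions in \cite[\S5]{DDZ}. The new point is that a few lines then give \emph{all}
the symmetries.

In Section \ref{sec: approx}, we bound the symmetries of $D$ by those of its nilpotent
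approximation. At regular points this is a result of Tanaka \cite{Tan} and Kruglikov
\cite{Kru}; we include a short proof that works at every point.

In Section \ref{sec: two}, we show that the two competing flat models have at most
$27$ symmetries. The exact numbers, $18$ and $23$, were found in \cite{DZ08,DZ20},
but the cruder bound is much easier and is all that we need.

Finally, in Section \ref{sec: degeneration}, we carry out the degeneration and prove
part (2). Apart from standard Lie theory, the results we quote are Cartan's theorem on
$(K,\Delta)$, the existence of nilpotent approximations, the theorems of Chow and
Nagumo, and one fact about semialgebraic sets.

\section{The Symmetries of $\mathfrak D$}\label{sec: model}

\subsection{A Model over Cartan's Distribution}
Let $K$ be the simply connected $5$-dimensional group with left-invariant frame
\[
X_1,\quad X_2,\quad X_3=[X_1,X_2],\quad X_4=[X_1,X_3],\quad X_5=[X_2,X_3],
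\]
where $X_4$ and $X_5$ are central, and let $\Delta=\langle X_1,X_2\rangle$. By Cartan's
theorem \cite{Car}, the symmetry algebra of $\Delta$ at every point is $\g_2$.

A vector field $S=aX_1+bX_2+\gamma X_3+\alpha X_4+\beta X_5$ satisfies
$[X_i,S]\in\Delta^2$ for $i=1,2$ exactly when
\begin{equation}\label{cartan eq}
X_1\alpha=X_2\beta=-\gamma,\qquad X_2\alpha=X_1\beta=0.
\end{equation}
It is a symmetry of $\Delta$ exactly when, in addition, $a=X_2\gamma$ and
$b=-X_1\gamma$. Hence $S\mapsto S\bmod\Delta$ identifies $\g_2$ with the space $W$ of
sections $(\gamma,\alpha,\beta)$ of $TK/\Delta$ that solve \eqref{cartan eq}. The Lie
derivative makes $W$ the adjoint module.

Give the fibers of $TK/\Delta$ the coordinates $(u,v,w)$ corresponding to
$uX_3+vX_4+wX_5$, and define vector fields on the total space by
\[
X=X_1-u\p_v,\qquad Y=X_2-u\p_w,\qquad Z=\p_u.
\]
Then $[X,Y]=X_3$, $[X,Z]=\p_v$, and $[Y,Z]=\p_w$. Thus $X,Y,Z$ generate a copy of $\n$
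whose basis \eqref{n def} is a frame, and we may identify $\mathfrak D$ locally with
$\langle X,Y,Z\rangle$.

This distribution is determined by $\Delta$ alone. Indeed, if a section
$\sigma=(\gamma,\alpha,\beta)$ satisfies \eqref{cartan eq} at a point $k$, then at
that point
\[
\sigma_*X_1=X+(X_1\gamma)Z,\qquad \sigma_*X_2=Y+(X_2\gamma)Z,
\]
and the numbers $X_i\gamma(k)$ are arbitrary. So $\mathfrak D$ at a point over $k$ is
spanned by the planes $\sigma_*\Delta(k)$, where $\sigma$ runs over the sections
through that point with $[\Delta,\sigma](k)\subseteq\Delta^2(k)$. Consequently, the
natural lift of $\g_2$ to $TK/\Delta$ preserves $\mathfrak D$.

\subsection{Proof of Theorem \ref{main}(1)}
The square $\mathfrak D^2$ is the preimage of $\Delta^2$, which has no Cauchy
characteristics. The Cauchy characteristic of $\mathfrak D^2$ is therefore the vertical
distribution. It follows that every symmetry of $\mathfrak D$ projects to $K$, where it
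preserves the image $\Delta$ of $\mathfrak D$. After subtracting the lift of an element
of $\g_2$, we are left with a vertical field $S=\gamma\p_u+\alpha\p_v+\beta\p_w$, whose
coefficients are now functions on the total space. Bracketing with $Z,X,Y$ shows that
$S$ is a symmetry if and only if
\begin{equation}\label{vertical eq}
Z\alpha=Z\beta=0,\qquad X\alpha=Y\beta=-\gamma,\qquad Y\alpha=X\beta=0.
\end{equation}
The Euler field $r=u\p_u+v\p_v+w\p_w$ is one solution. For any solution, applying
$\p_v=[X,Z]$ and $\p_w=[Y,Z]$ gives
\[
\alpha_w=\beta_v=0,\qquad \alpha_v=\beta_w=\gamma_u=:c.
\]
The fields $\p_v$ and $\p_w$ commute with $X,Y,Z$. So $c=\alpha_v$ is annihilated by
$Y$ and $Z$, and $c=\beta_w$ is annihilated by $X$. Hence $c$ is constant. Replacing
$S$ by $S-cr$, we find that $\alpha$ and $\beta$, and therefore also $\gamma=-X\alpha$,
are functions on $K$. For such functions \eqref{vertical eq} is the same as
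\eqref{cartan eq}.

The symmetries of $\mathfrak D$ are thus spanned by the lift of $\g_2$, the field $r$,
and the fiberwise translations by the sections in $W$. Translations commute with each
other, $\g_2$ acts on them by the Lie derivative, and $r$ acts on them by $-1$. The
lift of $\g_2$ is linear on fibers, so it commutes with $r$. This proves part (1). \qed

\section{Reduction to the Nilpotent Approximation}\label{sec: approx}

In this section, $D$ is as in Theorem \ref{main}(2), and $X_1,X_2,X_3$ is a local frame
of $D$.

\subsection{Unique Continuation}
We first show that symmetries are determined by their Taylor series. The proof uses the
characteristic vector field of \cite{DZ08}, whose integral curves are abnormal
extremals. For a related use of these curves, see \cite{DZ26}.

\begin{lemma}\label{continuation}
Let $S$ be a symmetry of $D$ on a connected open set. If $S\bmod D$ vanishes to
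infinite order at one point, then $S=0$.
\end{lemma}

\begin{proof}
For a vector field $T$, let $h_T(\lambda)=\lambda(T)$ on $T^*M$. Its Hamiltonian field
$\vec h_T$ projects to $T$ and satisfies $\vec h_T(h_{T'})=h_{[T,T']}$. Abbreviate
$h_i=h_{X_i}$ and $h_{ij}=h_{[X_i,X_j]}$, and put
\[
\mathfrak C=h_{23}\vec h_1+h_{31}\vec h_2+h_{12}\vec h_3.
\]
Since $\mathfrak C(h_i)=0$, this field is tangent to the annihilator $D^\perp$. Since
$[X_i,S]\in D$, the function $h_S|_{D^\perp}$ is a first integral of $\mathfrak C$.
Since $D^2$ has rank $6$, every vector in $D(q)$ is the projection of
$\mathfrak C(\lambda)$ for some $\lambda\in D^\perp(q)$.

Let $\Phi$ be the closed set where $S\bmod D$ vanishes to infinite order. The function
$h_S|_{D^\perp}$ is linear on fibers, and its coefficients are the components of
$S\bmod D$. So it vanishes to infinite order at a covector over $q$ if and only if
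$q\in\Phi$. The flow of $\mathfrak C$ preserves this property. Hence, for $q\in\Phi$,
every vector in $D(q)$ is the velocity of a curve in $\Phi$.

Nagumo's theorem \cite{Nag,Bre} says that a closed set is invariant under the flow of
a smooth vector field whose value at each point of the set is the velocity of a curve
in the set. Thus $\Phi$ is invariant under the flows of the $X_i$, and it is open by
Chow's theorem. Therefore $S$ is a section of $D$. The condition $[S,D]\subseteq D$ now
forces $S=0$, because the bracket $\Lambda^2D\to TM/D$ is injective.
\end{proof}

\subsection{Lowest Order Terms}
We recall the nilpotent approximation at a point $p$ \cite[\S\S4--5]{Bel}. There are
coordinates centered at $p$, of which $\dim D^i(p)-\dim D^{i-1}(p)$ are given weight
$i$, with the following properties. Grade polynomial vector fields by these weights, so
that the derivative along a coordinate of weight $i$ has degree $-i$. Then the Taylor
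series of $X_j$ begins with a term $\hat X_j$ of degree $-1$, and the distribution
$\hat D=\langle\hat X_1,\hat X_2,\hat X_3\rangle$ has the same growth vector at $0$ as
$D$ has at $p$. If $p$ is regular, then $\R^8$ with its dilations is the graded group
of the Tanaka symbol $\m=\bigoplus_iD^i(p)/D^{i-1}(p)$, the fields $\hat X_j$ are
left-invariant, and $\hat D=D_\m$.

In all cases, $\hat D$ satisfies the hypotheses of Theorem \ref{main}(2) near $0$, and
hence on all of $\R^8$ by homogeneity. Let $\hat\g_k$ be the space of its polynomial
symmetries of degree $k$, and let $\hat\g=\bigoplus_k\hat\g_k$.

\begin{lemma}\label{approx}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\dim\sym(D,p)\leq\dim\hat\g$.
\item For $k<0$, the dimension of $\hat\g_k$ is at most the number of coordinates of
weight $-k$. Also, $\hat\g_0$ acts faithfully on the real span of the $\hat X_j$.
\item If $p$ is regular and $\dim\sym(D,p)=\dim\hat\g<\infty$, then the germ of $D$ at
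$p$ is equivalent to the germ of $D_\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{continuation}, a nonzero symmetry $S$ has a nonzero term of lowest
degree. Taking lowest order terms in the equations
\begin{equation}\label{wedge}
[S,X_j]\wedge X_1\wedge X_2\wedge X_3=0,\qquad j=1,2,3,
\end{equation}
shows that this term lies in $\hat\g$. So the filtration of $\sym(D,p)$ by lowest
degree has zero intersection, and $\gr\sym(D,p)\subseteq\hat\g$.

(ii) For $S\in\hat\g_k$, write $[S,\hat X_i]=\sum_jf_{ij}\hat X_j$. The $f_{ij}$ are
smooth and homogeneous of degree $k$, so they vanish if $k<0$ and are constant if
$k=0$. A field that commutes with all $\hat X_i$ and vanishes at $0$ is zero, by Chow's
theorem. It remains to note that $S(0)$ involves only the coordinates of weight $-k$;
in particular, $S(0)=0$ if $k=0$.

(iii) Here $\gr\sym(D,p)=\hat\g$, so the generator of the dilations is the lowest term
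of a symmetry $T$. The operator $\ad T$ acts on the $k$th graded piece of $\sym(D,p)$
by the scalar $k$. It is therefore diagonalizable, and taking lowest terms identifies
its eigenspaces $\mathfrak s_k$ with the $\hat\g_k$, compatibly with brackets. By (ii),
$\bigoplus_{k<0}\hat\g_k$ is the algebra of right-invariant fields. Hence
$\bigoplus_{k<0}\mathfrak s_k$ is isomorphic to $\m$, and evaluation at $p$ maps it
bijectively onto $T_pM$, taking $\mathfrak s_{-1}$ onto $D(p)$. The group of $\m$ thus
acts locally simply transitively near $p$ and preserves $D$, which identifies $D$ with
$D_\m$.
\end{proof}

\section{Two Flat Distributions with Fewer Symmetries}\label{sec: two}

Let $(a,b)$ be $(2,2)$ or $(3,1)$. On $\R^8$ with coordinates
$x,y_0,\dots,y_a,z_0,\dots,z_b,w$, put
\[
X=\p_x+\sum_{i<a}y_{i+1}\p_{y_i}+\sum_{j<b}z_{j+1}\p_{z_j},\qquad
Y=\p_{y_a},\qquad Z=\p_{z_b}+y_a\p_w.
\]
These fields generate a graded Lie algebra $\n_{a,b}$ with basis
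\[
X,\qquad (\ad X)^iY\ \ (0\leq i\leq a),\qquad (\ad X)^jZ\ \ (0\leq j\leq b),\qquad [Y,Z].
\]
This basis is a frame, so $\langle X,Y,Z\rangle$ is locally the flat distribution of
$\n_{a,b}$.

\begin{prop}\label{27}
The flat distributions of $\n_{2,2}$ and $\n_{3,1}$ have symmetry algebras of dimension
at most $27$.
\end{prop}

We encode each symmetry by one function, as in the proof of Lemma \ref{continuation},
and then count the possible Taylor series of this function.

\subsection{Symmetries as First Integrals}
Adjoin four new coordinates $y_{a+1},\dots,y_4$ and $z_{b+1},\dots,z_4$. On the
resulting $\R^{12}$, write $\theta_i=dy_i-y_{i+1}dx$ and $\vartheta_j=dz_j-z_{j+1}dx$,
and define
\begin{align*}
C&=\p_x+\sum_{i<4}\big(y_{i+1}\p_{y_i}+z_{i+1}\p_{z_i}\big)+y_az_{b+1}\p_w,\\
\lambda&=dw-y_a\,dz_b-\sum_{k=1}^b(-1)^ky_{a+k}\vartheta_{b-k}
+\sum_{k=1}^a(-1)^kz_{b+k}\theta_{a-k}.
\end{align*}
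We have $L_C(dw-y_adz_b)=z_{b+1}\theta_a-y_{a+1}\vartheta_b$, and the Lie derivatives
of the two sums telescope and cancel these two terms. Thus $L_C\lambda=0$.

Let $S$ be a germ of a symmetry at $0$, extended to $\R^{12}$ with no components along
the new coordinates, and put $H=\lambda(S)$. The function $H$ is affine in the four new
coordinates, and its five coefficients are the components of $S$ modulo
$\langle X,Y,Z\rangle$. By Lemma \ref{continuation}, the Taylor series of $H$ at $0$
determines $S$. Moreover,
\[
CH=\lambda([C,S])=\lambda\big([X,S]+y_{a+1}[Y,S]+z_{b+1}[Z,S]\big)=0.
\]

For a differential operator $P$, put $P'=[P,C]$, and write $P\equiv0$ if $PH=0$. The
operators with $P\equiv0$ form a left ideal, which is stable under the derivation
$P\mapsto P'$. Define $E_0=\p_{y_4}$, $F_0=\p_{z_4}$, $E_{i+1}=E_i'$, and
$F_{j+1}=F_j'$. Then $E_5=F_5=0$, and for $i,j\leq4$,
\[
E_i=\p_{y_{4-i}}-(-1)^{i-b}z_i\p_w,\qquad F_j=\p_{z_{4-j}}+(-1)^{j-a}y_j\p_w,
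\]
where the $\p_w$ term is omitted if $i\leq b$ or $j<a$, respectively. These fields
commute with one another, except that $[E_i,F_{4-i}]=\pm\p_w$. (This is the Heisenberg
algebra that appears in \cite{DZ08,DZ20}.)

The derivatives along the new coordinates are the $E_i$ with $i<b$ and the $F_j$ with
$j<a$, so the product of any two of these annihilates $H$. Such products include
$E_0^2$, $F_0^2$, $F_0F_1$, $F_1^2$, $E_0F_0$, $E_0F_1$, and one of $E_1F_1$ and
$E_0F_2$. Applying the derivation, we obtain in both cases
\begin{equation}\label{relations}
E_0^2\equiv0,\qquad E_iF_j\equiv F_iF_j\equiv0\quad\text{for }i+j\leq2.
\end{equation}

\begin{lemma}\label{w const}
The function $\p_wH$ is constant.
\end{lemma}

\begin{proof}
Differentiating \eqref{relations} gives $E_1E_0\equiv0$ and
$E_0F_3\equiv-E_1F_2\equiv E_2F_1\equiv-E_3F_0$. Therefore
\begin{align*}
[E_1,F_3]E_0&\equiv E_1F_3E_0\equiv-E_1E_3F_0=-E_3E_1F_0\equiv0,\\
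[F_1,E_3]F_0&\equiv F_1E_3F_0\equiv-F_1F_3E_0=-F_3E_0F_1\equiv0.
\end{align*}
So $\p_wH$ is annihilated by $E_0$ and $F_0$, as well as by $C$. These three fields
and their brackets span $T\R^{12}$.
\end{proof}

\subsection{Counting Monomials}
Let $A$ be the quotient of the commutative ring $\R[E_0,\dots,E_4,F_0,\dots,F_4]$ by
the ideal generated by the monomials in \eqref{relations} and all their derivatives.
Here $E_i'=E_{i+1}$ and $F_j'=F_{j+1}$, and symbols with index greater than $4$ are
zero.

\begin{lemma}\label{26}
$\dim A\leq26$.
\end{lemma}

\begin{proof}
Let $G$ stand for either $E$ or $F$. We first claim that in $A$,
\begin{equation}\label{span}
G_iF_j\in\langle G_0F_3,\ G_0F_4,\ G_1F_3,\ G_1F_4\rangle\quad\text{for all }i,j.
\end{equation}
Fix $n$ with $3\leq n\leq8$, and put $c_i=(-1)^iG_iF_{n-i}$ for $0\leq i\leq n$.
Differentiating the relations $G_iF_{2-i}=0$ exactly $n-2$ times shows that all
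differences of order $n-2$ of this sequence vanish. So $c_i$ is a polynomial in $i$ of
degree at most $n-3$. For $n=3$ or $4$, it is determined by $c_0$, or by $c_0$ and
$c_1$. For $n=5$, it vanishes at $0$ and $5$ and is determined by $c_1$. For $n\geq6$,
it has $2(n-4)>n-3$ zeros and so vanishes. This proves \eqref{span}.

Next, every cubic monomial $G_i\tilde G_kF_j$ vanishes, where $\tilde G$ is also $E$ or
$F$. Indeed, two applications of \eqref{span} reduce us to $i,k\leq1$. Then
$G_i\tilde G_k=0$ unless this product is $E_1^2$. In that case $E_1^2F_j=-E_0E_2F_j$,
which vanishes by \eqref{span} because $E_0^2=E_0E_1=0$. Hence the monomials containing
some $F_j$ span a space of dimension at most $5+8=13$.

For the other monomials we use Levi's reduction \cite{Levi}. The relations
$\sum_k\binom nkE_kE_{n-k}=0$ express each $E_i^2$ and each $E_iE_{i+1}$ through
products whose indices have a larger sum of squares. There are finitely many monomials
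of each degree, so repeated substitution terminates. It leaves only the products
$\prod_{i\in I}E_i$, where $I\subseteq\{0,\dots,4\}$ contains no two consecutive
integers. There are $1+5+6+1=13$ of these.
\end{proof}

\begin{proof}[Proof of Proposition \ref{27}]
By Lemma \ref{w const}, the symmetries with $\p_wH=0$ form a subspace of codimension at
most $1$. On functions independent of $w$, the operators $E_i$ and $F_j$ act as the
commuting derivatives $\p_{y_{4-i}}$ and $\p_{z_{4-j}}$. So each such $H$ defines a
linear functional $P\mapsto(PH)(0)$ on $A$. Because $CH=0$, this functional determines
the Taylor series of $H$, and hence the symmetry. The total dimension is at most
$1+\dim A\leq27$.
\end{proof}

\section{Degeneration of Symbols and Maximal Symmetry}\label{sec: degeneration}

\subsection{Three Limiting Symbols}
By a \emph{symbol} we mean an $8$-dimensional graded Lie algebra $\m$ generated by
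$\m_{-1}=V=\R^3$, with $\m_{-2}=\Lambda^2V$. Its graded dimensions are $(3,3,2)$ or
$(3,3,1,1)$. Following \cite[Appendix A]{DDZ}, assign to $\mu\in\m_{-3}^*$ the
endomorphism $A_\mu$ of $V$ given by
\begin{equation}\label{encoding}
\mu\big([v,[v',v'']]\big)=\det(A_\mu v,v',v'').
\end{equation}
It is traceless by the Jacobi identity. The $A_\mu$ form a subspace
$\Pi\subseteq\mathfrak{sl}(V)$, which is a plane in the first case and a line in the
second. In the second case, the bracket $V\otimes\m_{-3}\to\m_{-4}$ also defines a line
$\ell\subseteq V^*$.

The datum $\Pi$, or $(\Pi,\ell)$, determines the brackets with $V$, and these determine
$\m$ by the Jacobi identity. In locally chosen bases, the structure constants depend
continuously on the datum. In particular, a limit of symbols is again a symbol. The
isomorphism classes of symbols are the $\mathrm{GL}(V)$-orbits of data, and the
stabilizer of a datum is the group of graded automorphisms of $\m$.

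\begin{lemma}\label{borel}
The closure of the orbit of any symbol contains $\n$, $\n_{2,2}$, or $\n_{3,1}$.
\end{lemma}

\begin{proof}
Let $e_{ij}$ be the matrix units in the ordered basis $(Z,Y,X)$ of $V$. We first find a
point of the orbit closure fixed by all $e_{ij}$ with $i\leq j$, as in Borel's fixed
point theorem. The Pl\"ucker and Segre maps embed the data in the projectivization of a
tensor representation of $\mathrm{GL}(V)$. Each $e$ in the list
\[
e_{13},\quad e_{12},\quad e_{23},\quad e_{11},\quad e_{22},\quad e_{33}
\]
acts there with real eigenvalues. So for any point $\xi$, the limit of $\exp(te)\xi$ as
$t\to+\infty$ exists and is fixed by $e$. Take these six limits in turn. Each step
stays in the orbit closure. It also preserves invariance under the earlier elements of
the list, since they span an ideal in the upper triangular matrices.

The only line in $\mathfrak{sl}(V)$ invariant under the upper triangular matrices is
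$\langle e_{13}\rangle$. The only invariant planes are $\langle e_{13},e_{12}\rangle$
and $\langle e_{13},e_{23}\rangle$, and the only invariant line in $V^*$ is the
annihilator of $\langle Z,Y\rangle$. Among the brackets of a generator with $[X,Y]$,
$[X,Z]$, or $[Y,Z]$, the functionals corresponding to $e_{13}$, $e_{12}$, $e_{23}$
under \eqref{encoding} are nonzero only on
\[
[X,[X,Y]],\qquad [Y,[X,Y]],\qquad [X,[X,Z]],
\]
respectively. Thus the two planes give $\n$ and $\n_{2,2}$, and the pair of lines gives
$\n_{3,1}$.
\end{proof}

Write $\g(\m)=\bigoplus_k\g_k(\m)$ for the graded algebra of polynomial symmetries of
$D_\m$ in exponential coordinates. Each graded derivation of $\m$ defines an element of
$\g_0(\m)$, and by Lemma \ref{approx}(ii) there are no others. Hence the orbit of $\m$
has dimension $9-\dim\g_0(\m)$.

\begin{prop}\label{symbols}
Every symbol satisfies $\dim\g(\m)\leq29$, and equality implies $\m\cong\n$.
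\end{prop}

\begin{proof}
For each $k$, the space $\g_k(\m)$ is defined by the equations \eqref{wedge} for the
left-invariant frame. These form a finite linear system whose coefficients are
polynomials in the structure constants. Its rank cannot increase in a limit. So if
$\m'$ is the symbol provided by Lemma \ref{borel}, then
\[
\dim\g_k(\m)\leq\dim\g_k(\m')\quad\text{for all }k.
\]
By Theorem \ref{main}(1) and Proposition \ref{27}, we conclude that
$\dim\g(\m)\leq29$.

If equality holds, then $\m'=\n$ and $\dim\g_0(\m)=\dim\g_0(\n)$, so the orbits of $\m$
and $\n$ have the same dimension. The orbit $\mathcal O$ of $\m$ is semialgebraic, and
therefore $\dim(\overline{\mathcal O}\setminus\mathcal O)<\dim\mathcal O$
\cite[Proposition 2.8.13]{BCR}. Hence $\n\in\mathcal O$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
Suppose first that $p$ is regular, with Tanaka symbol $\m$. Lemma \ref{approx}(i) and
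Proposition \ref{symbols} give
\[
\dim\sym(D,p)\leq\dim\g(\m)\leq29.
\]
If the left side is $29$, then $\m\cong\n$, and the germ of $D$ is equivalent to that
of $\mathfrak D$ by Lemma \ref{approx}(iii). The converse is part (1).

Now let $p$ be arbitrary, and choose a regular point $q$ of the nilpotent approximation
$\hat D$. Polynomial vector fields are determined by their germs at $q$, so
\[
\dim\sym(D,p)\leq\dim\hat\g\leq\dim\sym(\hat D,q)\leq29.
\]
It remains to show that equality forces $p$ to be regular.

If equality holds, then $\hat\g\cong(\g_2\oplus\R)\ltimes W$ by the regular case. The
radical of $\hat\g$ is graded, so the quotient $\g_2$ inherits a grading with
$\dim(\g_2)_k\leq\dim\hat\g_k$. This grading is nontrivial, since $\dim\hat\g_0\leq9$
by Lemma \ref{approx}(ii). After complexifying and choosing simple roots, the six
negative root spaces have degrees
\[
-m,\quad -n,\quad -(m+n),\quad -(2m+n),\quad -(3m+n),\quad -(3m+2n)
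\]
for some integers $m,n\geq0$, not both zero. At $p$ there are three coordinates of
weight $1$, three of weight $2$, and two of higher weight. We compare these numbers
using Lemma \ref{approx}(ii). At most two root spaces have degree less than $-2$, so
$2m+n\leq2$. No four root spaces have the same negative degree, so $m\neq0$. Thus
$(m,n)=(1,0)$, and two root spaces have degree $-3$. Both remaining coordinates
therefore have weight $3$, and the growth vector at $p$ is $(3,6,8)$. This is an open
condition, so $p$ is regular. \qed

\end{document}
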